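\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
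\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\title[Deformations of Fano complete intersections]{On deformations of Fano complete intersections in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang and Mok proved that Grassmannians are rigid under smooth projective deformation. We extend their theorem to complete intersections of arbitrary multidegree in $\Gr(k,n)$, when $k\le n/2$ exceeds an explicit function of the degrees. The manifolds in the deformation class are exactly the smooth complete intersections of a prescribed type in weighted cones over $\Gr(k,n)$. In particular, every smooth projective limit of linear sections of codimension $c<k/2$ is a linear section.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$. Two projective manifolds are {\em deformation equivalent} if they are joined by a chain of smooth projective families over connected bases. By the work of Hwang and Mok \cite{HM1,HM2}, a rational homogeneous variety of Picard number one is {\em rigid}, that is, alone in its deformation class. The only exception is $B_3/P_2$ \cite{PP}.

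In \cite{BFM}, Bai, Fu and Manivel listed the locally rigid Fano complete intersections in rational homogeneous varieties, and asked for an extension of the theorem of Hwang and Mok to these varieties. Their list is short: almost all Fano complete intersections have moduli. The general form of their problem is therefore to find all the manifolds in the deformation class of a complete intersection. We solve it here for every multidegree, in Grassmannians of large enough rank.

A smooth limit of complete intersections need not be one. The basic example is due to Mori \cite{Mo}. If $f$ and $g$ are forms of degrees $w$ and $aw$, the equations
$$
f=ty,\qquad y^a=g
$$
define a hypersurface of degree $aw$ for $t\ne0$, and a cover of a hypersurface of degree $w$ for $t=0$. Our main theorem says that all smooth limits arise from such additional variables.

Let $A_0$ be the Pl\"ucker coordinate ring of $\Gr(k,n)$. For positive integers $w_1,\dots,w_s$, with $s\ge0$, the {\em weighted cone} $C(w_1,\dots,w_s)$ is $\Proj A_0[y_1,\dots,y_s]$, where $\deg y_j=w_j$. Its {\em vertex} is the common zero locus of the Pl\"ucker coordinates. The complement of the vertex is the total space of $\bigoplus_j\sO(w_j)$ over $\Gr(k,n)$.

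\begin{theorem}\label{t.main}
Let $d_1,\dots,d_c$ be positive integers, $D=\sum_i d_i$ and $\delta=\prod_i d_i!$. Assume that
\begin{equation}
2D+\delta^3\le k\le n/2. \tag{$\clubsuit$}
\end{equation}
For a projective manifold $X$, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is deformation equivalent to a smooth complete intersection of multidegree $(d_1,\dots,d_c)$ in $\Gr(k,n)$;
\item[(ii)] $X$ is isomorphic to a complete intersection of multidegree
$$(d_1,\dots,d_c,w_1,\dots,w_s)$$
in some weighted cone $C(w_1,\dots,w_s)$, disjoint from the vertex.
\end{itemize}
In {\rm (ii)} one can take $2w_j\le\max_i d_i$ for all $j$.
\end{theorem}

For linear sections $\delta=1$ and no weight is allowed, so we get the following.

\begin{corollary}\label{c.linear}
Assume $2c<k\le n/2$. Every projective manifold which is deformation equivalent to a smooth codimension $c$ linear section of $\Gr(k,n)$ is itself such a linear section.
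\end{corollary}

For hypersurfaces, the limits are obtained by iterating Mori's construction.

\begin{corollary}\label{c.hyper}
Assume $2d+(d!)^3\le k\le n/2$, and let $X$ be deformation equivalent to a smooth hypersurface of degree $d$ in $\Gr(k,n)$. Then there are integers $w_1<\dots<w_{s+1}=d$, each dividing the next, and a tower of projective manifolds
$$
X=Z_{s+1}\to Z_s\to\dots\to Z_1\subset\Gr(k,n).
$$
Here $Z_1$ is a hypersurface of degree $w_1$, and $Z_{j+1}$ is defined in the total space of $\sO_{Z_j}(w_j)$ by a monic polynomial of degree $w_{j+1}/w_j$. In particular, if $d$ is prime, $X$ is a hypersurface or a $d$-sheeted cover of a hyperplane section.
\end{corollary}

Thus for $k\ge12$ a smooth limit of quadric sections is a quadric section or a double cover of a hyperplane section, as for Gushel--Mukai varieties.

The deformation classes were known for the complete intersections which are del Pezzo or Mukai manifolds, by classification (see \cite{Mu}). Rigidity was proved for the odd symplectic Grassmannians, which include the smooth hyperplane sections of $\Gr(2,2m+1)$, by Hwang and Li \cite{HL}. For the smooth hyperplane sections of ${\rm Lag}(3,6)$, $\Gr(3,6)$, $\mathbb S_6$ and $E_7/P_7$ it is due to Chen, Fu and Li \cite{CFL}. The proofs in \cite{HL,CFL} concern quasi-homogeneous varieties and rely on their symmetries. No vector field on $X$ is needed here. For hypersurfaces in projective space, see \cite{Mo,OS}.

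As in \cite{HM1}, we start from the fact that the variety $M$ of lines through a general point of the limit $X$ is smooth. It is a limit of complete intersections in $\BP^{k-1}\times\BP^{n-k-1}$. In Section 2 we show that the two projections survive in the limit as dominant rational maps. In Section 3 we deduce that they come from a rational map $X\dashrightarrow\Gr(k,n)$. In Section 4 we prove that their general fibers are complete intersections. This controls the normal bundle of $X$ in a weighted cone. In Section 5 we split this bundle, one degree at a time, and integrate its summands to equations of $X$.

\begin{remark}
We do not treat the other rational homogeneous varieties, nor the Fano complete intersections which fail $\clubsuit$. We do not expect this bound to be optimal. Other phenomena do appear just outside the Fano range: Calabi--Yau linear sections of $\Gr(2,7)$ and $\Gr(3,6)$ have smooth flat limits in the Grassmannian which are not complete intersections there (\cite{IIM}, Proposition 5.1).
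\end{remark}

\section{Lines on the central fiber}

We assume $\clubsuit$ from now on. Put $D'=\sum_i d_i(d_i+1)/2$. The inequality $\prod(1+a_i)\ge1+\sum a_i$ for $a_i\ge 0$ gives $D'-D\le\delta-1$. Hence
\begin{equation}\label{e.bounds}
D+D'\le k-1,\qquad k-1-D\ge\delta^3 .
\end{equation}
Let $\fo=\C[[t]]$ and $K=\C((t))$. An open subset of a variety is {\em big} if its complement has codimension at least two.

\begin{lemma}\label{l.reduction}
Assume that $X$ satisfies Theorem \ref{t.main} {\rm (i)}. Then $X$ is Fano. It is the central fiber of a smooth projective $\fo$-scheme $\sX$ whose generic fiber is a complete intersection of multidegree $(d_1,\dots,d_c)$ in $\Gr(k,V_K)$, where $V_K=K^n$.
\end{lemma}

\begin{proof}
Being Fano with $b_2=1$ is preserved in smooth projective families. A Fano manifold $Z$ has $H^2(Z,T_Z)=0$. So the stack of Fano manifolds is smooth, and its connected components are irreducible. If $Z\subset\Gr(k,n)$ is a smooth complete intersection of our multidegree, then $H^1(Z,T_{\Gr(k,n)}|_Z)=0$ (\cite{BFM}, proof of Proposition 2.5), and all the sections of its normal bundle come from deformations of the equations. Hence the complete intersections form a dense open subset of the component containing $X$. Take a curve germ through $X$ meeting this subset, and make a finite base change.
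\end{proof}

We fix such a family. The Pl\"ucker line bundle extends to a line bundle $L$ on $\sX$, and $K_X^*=L^{n-D}$. By the Lefschetz theorem and smooth base change, $\Pic(X)=\Z L$ and $H_4(X,\Q)\simeq H_4(\Gr(k,n),\Q)$.

A {\em line} is a rational curve of degree one with respect to $L$. Since $L$ is ample, lines cannot break. Let $x\in X$ be a general point and $\sigma$ a section of $\sX$ through $x$. All the lines through $x$ are free (\cite{Ko}, II.3.11). Hence the scheme $\sM$ of pointed lines whose marked point maps to $\sigma$ is smooth and projective over $\fo$, of relative dimension $n-D-2\ge3$. Let $M$ be its central fiber. We denote by
$$
\pi:\sU\to\sM,\qquad \mu:\sU\to\sX
$$
the universal family, and by $\Sigma\subset\sU$ the marked section. If $H$ is the conormal bundle of $\Sigma$, then
\begin{equation}\label{e.L}
\mu^*L\simeq\sO(\Sigma)\otimes\pi^*H,\qquad \omega_\pi\simeq\mu^*L^{-2}\otimes\pi^*H .
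\end{equation}
By Kebekus' theorem (\cite{Ke}, Theorems 3.3 and 3.4), sending a line to its tangent direction at $x$ defines a finite morphism $M\to\BP(T_xX)$. So $H$ is ample and globally generated.

Let $U_K\subset V_K$ be the subspace defined by $\sigma$. The lines of the Grassmannian through $U_K$ are parametrized by
$$
\BP_1\times\BP_2,\qquad \BP_1=\BP(U_K^*),\quad \BP_2=\BP(V_K/U_K).
$$
In this product, $\sM_K$ is cut out by $D$ equations: one of bidegree $(j,j)$ for each $i$ and each $1\le j\le d_i$. It is therefore a smooth complete intersection, so $M$ is connected and $b_2(M)=2$. Let $p_i:\sM_K\to\BP_i$ be the projections, and $H_i$ the extension of $p_i^*\sO(1)$ to $\sM$. Then $H=H_1\otimes H_2$. We do not know at this point that $H_1$ and $H_2$ are nef on $M$.

\begin{lemma}\label{l.fibers}
For $i=1,2$, there is a proper fibration of a dense open subset of $M$ whose general fiber $F_i$ has the following properties.
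\begin{itemize}
\item[(i)] The normal bundle of $F_i$ and the line bundle $H_i|_{F_i}$ are trivial.
\item[(ii)] $F_i$ is the central fiber of a closed subscheme $\sF_i\subset\sM$, smooth over $\fo$, whose generic fiber is a general fiber of $p_i$.
\end{itemize}
In particular $\dim F_i\ge\delta^3$, the $H$-degree of $F_i$ is $\delta$, and $K_{F_i}^*$ is a positive power of $H$.
\end{lemma}

\begin{proof}
A general fiber of $p_i$ is a smooth complete intersection of codimension $D$ and degree $\delta$, in a projective space of dimension at least $k-1$. The degrees of its equations add up to $D'$. By \eqref{e.bounds} it is covered by lines, and it is linear or of dimension at least three. So it has Picard number one and is connected by chains of lines (\cite{Ko}, IV.4.14).

Call a rational curve in $M$ {\em vertical} if it has degree $0$ for $H_i$ and degree $1$ for $H$. Vertical curves cannot break, and they cover $M$ by specialization. By \cite{Ko} (IV.4.16), some dense open subset of $M$ has a proper fibration whose fibers are the equivalence classes for chains of vertical curves. A general fiber $F_i$ is smooth and rationally connected, with trivial normal bundle. Its curves are numerically combinations of vertical curves (\cite{Ko}, IV.3.13.3). So $H_i|_{F_i}$ is numerically trivial, hence trivial.

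As $H^1(F_i,\sO)=0$, the Hilbert scheme of $\sM$ is smooth over $\fo$ at $F_i$, and its universal family is \'etale over $\sM$ along $F_i$. The sections through a given point of $F_i$ are Zariski dense in $\sM_K$. We can thus lift $F_i$ to a subscheme $\sF_i$ containing a general point of $\sM_K$. Since $H_i$ is numerically trivial on $\sF_i$, its generic fiber lies in a general fiber $\Phi$ of $p_i$. The specialization of $\Phi$ contains $F_i$ and is connected by chains of vertical curves, so it is supported on $F_i$. Hence $\dim\Phi=\dim F_i$, which proves (ii).
\end{proof}

Let $\Lambda_i$ be the lattice of those linear forms on $\BP_i$ which extend to regular sections of $H_i$ on $\sM$. Then $\Lambda_i/t\Lambda_i$ injects into $H^0(M,H_i)$, and $p_i$ extends to a rational map
$$
\psi_i:\sM\dashrightarrow\Proj(\Sym\Lambda_i).
$$

\begin{proposition}\label{p.dominant}
The map $\psi_i$ is defined and smooth along $F_i$, and it contracts $F_i$ to a point. Moreover $\psi_2|_{F_1}$ and $\psi_1|_{F_2}$ are generically finite.
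\end{proposition}

\begin{proof}
Since $F_i$ is general and $H_i|_{F_i}$ is trivial, $\psi_i$ is defined and constant on $F_i$. Its differential in the normal directions is a constant square matrix. If this matrix is singular, some nonzero $y\in\Lambda_i/t\Lambda_i$ vanishes to order two along $F_i$.

Let $F_i'$ be another general fiber. Lift $F_i$ and $F_i'$ as in Lemma \ref{l.fibers}, to the fibers over two points $a,a'\in\BP_i$. A form of bidegree $(j,j)$ vanishes on the product of the line $\langle a,a'\rangle$ with a point $b$ of the other factor if and only if $b$ satisfies $j+1$ equations. In all there are $D+D'\le k-1$ equations, so they have a solution over $\overline K$. The curve $\langle a,a'\rangle\times\{b\}$ has $H$-degree one. It therefore specializes to an irreducible curve in $M$, which has $H_i$-degree one and meets $F_i$ and $F_i'$. The section $y$ has a double zero on this curve, so vanishes on it. Then $y$ vanishes at a point of $F_i'$, hence on $F_i'$. As $F_i'$ is general, $y=0$, a contradiction.

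Finally, $F_1\cap F_2$ is finite because $H$ is trivial on it. So $(\psi_1,\psi_2)$ is generically finite on $M$, which gives the last claim.
\end{proof}

\begin{lemma}\label{l.detect}
\begin{itemize}
\item[(i)] An open subset of $M$ which meets the general $F_1$ and $F_2$ in big open subsets is big. A rational map on $M$ which is constant on the general $F_1$ and $F_2$ is constant.
\item[(ii)] Every big open subset $M'\subset M$ contains projective curves $\Gamma_1,\Gamma_2$ such that the classes $\mu_*[\pi^{-1}(\Gamma_i)]$ form a basis of $H_4(X,\Q)$. Hence a closed subset of $X$ which misses all the lines of $M'$ has codimension at least three.
\item[(iii)] A rational map on $X$ which is constant on general lines is constant.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The bundle $H_1$ is trivial on $F_1$ and ample on $F_2$, and conversely for $H_2$. As $b_2(M)=2$, every nonzero effective divisor meets the general $F_1$ or the general $F_2$ in a divisor. This gives the first claim. For the second, apply it to a general level set of a nonconstant rational function.

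(ii) Cut $F_i$ down to a curve $\Gamma_i\subset M'$ by general members of $|H|$. These lift to $\sF_i$, since $H^1(F_i,H)=0$. On the generic fiber, the corresponding lines sweep out a surface in a maximal linear subspace of the Grassmannian. The two values of $i$ give the two families of such subspaces. So we obtain positive multiples of the two classes of planes, which form a basis of $H_4$. Every nonzero effective cycle of codimension one or two meets one of these surfaces.

(iii) A general free line avoids the indeterminacy locus (\cite{Ko}, II.3.7) and meets every divisor.
\end{proof}

\section{A rational map to the Grassmannian}

Consider the pairs $(V,m)$, where $V\subset V_K$ is a lattice and $m\in\Z$, such that the restriction map $\wedge^kV_K^*\to H^0(\sX_K,L)$ sends $t^m\wedge^kV^*$ into $H^0(\sX,L)$. We choose a pair for which the image is maximal for inclusion. Then this image is not contained in $tH^0(\sX,L)$, so its base locus $B$ is a proper closed subset of $X$. Put $\sX^\circ=\sX\setminus B$ and $X^\circ=X\setminus B$. We get a morphism
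$$
\varphi:\sX^\circ\to\sG=\Gr(k,V),\qquad\varphi^*\sO(1)\simeq L .
$$
Let $V_0=V/tV$ and $G=\Gr(k,V_0)$. For $x\in X^\circ$, let $U_x\subset V_0$ be the subspace $\varphi(x)$. The next argument is an elementary modification in the manner of Langton \cite{La}.

\begin{lemma}\label{l.lattice}
The subspaces $U_x$ span $V_0$ and have zero intersection. Moreover $X^\circ$ is big in $X$.
\end{lemma}

\begin{proof}
Suppose that, for some basis $b_1,\dots,b_n$ of $V$, all the $U_x$ lie in the hyperplane $b_1^*=0$, or all of them contain $b_1$. In the first case replace $b_1^*$ by $t^{-1}b_1^*$. In the second, replace $b_1^*$ by $tb_1^*$ and $m$ by $m-1$. In both cases we divide by $t$ at least $n-1$ Pl\"ucker coordinates, all of which vanish on $X$, and we leave the others unchanged. The kernel of the restriction map has dimension at most $c<n-1$. So the image becomes strictly larger, a contradiction.

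In particular $\varphi$ is not constant on $X^\circ$. Every member of $|L|$ is a prime divisor, so $B$ contains no divisor of $X$.
\end{proof}

Let $x$ and $\sigma$ be as in Section 2, and let $U\subset V$ be the direct summand $\varphi(\sigma)$. Then $U$ and $(V/U)^*$ are lattices of linear forms on $\BP_1$ and $\BP_2$.

\begin{proposition}\label{p.lattices}
Up to powers of $t$, we have $\Lambda_1=U$ and $\Lambda_2=(V/U)^*$.
\end{proposition}

\begin{proof}
The two statements are dual, and we prove the first. Rescale $\Lambda_1$ so that $U\subset\Lambda_1$ and $U\not\subset t\Lambda_1$. Let $S_x$ be the kernel of $U_x\to\Lambda_1/t\Lambda_1$. We must show that $S_x=0$.

A general line $\ell$ through $x$ avoids $B$. Its image under $\varphi$ is a pencil of $k$-planes, whose intersection is a hyperplane $U_\ell\subset U_x$. The map
$$
\rho:M\dashrightarrow\BP(U_x^*),\qquad\ell\mapsto U_\ell,
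$$
is the composition of $\psi_1$ with a linear rational map. By Proposition \ref{p.dominant}, it dominates the linear subspace defined by $S_x$. In particular $S_x$ depends only on $x$. For general $\ell$, generic smoothness shows that $S_x$ is the set of $a\in U_\ell$ which are annihilated by the image of
$$
d\rho:T_\ell M=H^0(\ell,N_{\ell/X}(-x))\to\Hom(U_\ell,U_x/U_\ell).
$$

Let $Q$ be the pull-back to $\ell$ of the universal quotient bundle. Applying $d\varphi$ and evaluating on $a\in U_\ell$ gives a bundle map $N_{\ell/X}\to Q$. Under the identification $H^0(\ell,Q)=V_0/U_\ell$, it computes the first order variation of $U_\ell$ at the vector $a$. Hence $a\in S_x$ if and only if the induced map
$$
H^0(\ell,N_{\ell/X}(-1))\to H^0(\ell,Q(-1))
$$
is zero. This condition does not involve the point $x\in\ell$. So the rational map $x\mapsto S_x\subset V_0$ is constant on general lines. It is constant by Lemma \ref{l.detect} (iii), and $S_x=0$ by Lemma \ref{l.lattice}.
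\end{proof}

Let $\sM^\circ\subset\sM$ be the open subset of lines which avoid $B$, and let $F_i^\circ=F_i\cap\sM^\circ$.

\begin{corollary}\label{c.base}
The complement of $\sM^\circ$ is the union of the base loci of $\Lambda_1$ and $\Lambda_2$. On $\sM^\circ$, the map $\ell\mapsto\varphi(\ell)$ is $(\psi_1,\psi_2)$.
\end{corollary}

\begin{proof}
A line through $x$ either avoids $B$ and is embedded by $\varphi$, or meets $B$ and is contracted. So $\sM\setminus\sM^\circ$ is the base locus of the map $U\otimes(V/U)^*\to H^0(\sM,H)$ given by $d\varphi$ along $\sigma$. On the generic fiber this map is a scalar multiple of the product $\Lambda_1\otimes\Lambda_2\to H^0(\sM,H)$. Both maps are nonzero on $M$, so the scalar is a unit. The second claim holds on the generic fiber, hence everywhere.
\end{proof}

\section{Equations of the families of lines}

In this section $F$ denotes $F_1$ or $F_2$, and $\sF$ is its lift. We write the proofs for $F=F_1$, the other case being symmetric. Let
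$$
\sR_F=\bigoplus_m H^0(\sF,H^m),\qquad R_F=\bigoplus_m H^0(F,H^m).
$$
By Kodaira vanishing, $R_F=\sR_F/t\sR_F$ and $R_F$ is Cohen--Macaulay. The following lemma is a form of the classical principle that a smooth variety of fixed degree and large dimension is a complete intersection (see \cite{Ha,ESS}).

\begin{lemma}\label{l.ci}
The ring $R_F$ is a complete intersection, of embedding codimension $\varepsilon\le\log_2\delta$. Moreover $\dim(F\setminus F^\circ)<\varepsilon$, so $F^\circ$ is big in $F$.
\end{lemma}

\begin{proof}
Let $P\subset R_F$ be generated by $\dim F+1$ general sections of $H$. Then $P$ is a polynomial ring and $R_F$ is a free $P$-module of rank $\delta$. Choose a homogeneous basis. The multiplication is described by $\delta^3$ homogeneous elements of $P$. As $\dim P>\delta^3$, those of positive degree have a common zero $z\ne0$ in $\Spec P$. The fibers of $\Spec R_F\to\Spec P$ over $z$ and over $0$ have the same multiplication table. The first is a local complete intersection, because $\Spec R_F$ is smooth away from the origin. Hence $R_F/P_+R_F$ is a complete intersection, and so is $R_F$. This Artinian quotient has embedding dimension $\varepsilon$ and length $\delta$, so $2^\varepsilon\le\delta$.

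We have $h^0(F,H)\le\dim F+1+\varepsilon$. Since $\psi_2|_F$ is generically finite, the image of $\Lambda_2$ in $H^0(F,H)$ has dimension at least $\dim F+1$. Its base locus is thus finite over a linear space of dimension less than $\varepsilon$. By Corollary \ref{c.base}, this base locus is $F\setminus F^\circ$.
\end{proof}

We now embed $\sX$ in a weighted cone. Let $A$ be the Pl\"ucker ring of $\sG$ over $\fo$, so that $A/tA=A_0$. Let $\sR=\bigoplus_mH^0(\sX,L^m)$. By Kodaira vanishing, $R=\sR/t\sR$ is the section ring of $(X,L)$. Choose a minimal set of homogeneous generators $y_1,\dots,y_s$ of $\sR$ as an $A$-algebra, of degrees $w_1,\dots,w_s$, and write
$$
\sR=A[y]/I,\qquad R=A_0[y]/I_0,\qquad I_0=I/tI .
$$
No bound on $s$ or on the $w_j$ is known yet. Let $\sY$ be the total space of $\bigoplus_j\sO(w_j)$ over $\sG$, and $Y$ its central fiber. Then $\sX^\circ$ is a closed subscheme of $\sY$. Let $\sN$ be its normal bundle and $N=\sN|_{X^\circ}$. Put
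$$
(e_1,\dots,e_{c+s})=(d_1,\dots,d_c,w_1,\dots,w_s),\qquad n_j=\sharp\{l\mid e_l\ge j\}.
$$
Over $K$ each $y_j$ is a polynomial in the Pl\"ucker coordinates. So $\sX_K$ is a complete intersection in $\sY_K$, and
\begin{equation}\label{e.generic}
\sN_K\simeq\bigoplus_l L^{e_l}.
\end{equation}

By a line of $\sY$ we mean a section of $\sY\to\sG$ over a line of $\sG$. Choose a complement to $U$ in $V$. It defines an affine chart $\Hom(U,V/U)$ of $\sG$, and a Pl\"ucker coordinate $x_0$ which trivializes $\sO(1)$ on this chart. The lines of $\sY$ through $\sigma$ are the curves
$$
z\mapsto\Big(z\,u\otimes v,\ \big(y_j(\sigma)+\sum_{m=1}^{w_j}y_{j,m}z^m\big)_j\Big),\qquad u\in U^*,\ v\in V/U .
$$
They are parametrized by the total space $\sM_\sY$ of $\bigoplus_{j,m}\sO(m,m)$ over $\BP(U^*)\times\BP(V/U)$, in which $\sM^\circ$ is embedded. The coefficient $y_{j,m}$ is a section of $H^m$ on all of $\sM$: on any line, expand $y_j/x_0^{w_j}$ in a parameter $z$ with its zero at the marked point and its pole at $x_0=0$.

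On $\sF$ the coordinate $u$ is constant. If $v_1,\dots,v_{n-k}$ is a basis of $\Lambda_2$, we obtain a graded homomorphism
\begin{equation}\label{e.taylor}
\fo[v_1,\dots,v_{n-k},(y_{j,m})]\to\sR_F .
\end{equation}

\begin{proposition}\label{p.onto}
The homomorphism \eqref{e.taylor} is surjective.
\end{proposition}

\begin{proof}
By Nakayama's lemma we may work on the central fiber. Complete a basis of the span of the $v_a$ in $R_F$ to a minimal set of generators, by homogeneous elements $\zeta_1,\dots,\zeta_r$ of degrees $\nu_1,\dots,\nu_r$. By the proof of Lemma \ref{l.ci}, $r\le\varepsilon$, and we may assume $r\ge1$. There are $\varepsilon$ relations, and they have no linear term. Their derivatives with respect to the $\zeta_l$ are at most $\varepsilon^2$ nonzero sections of positive powers of $H$. Intersect their common zero locus with $\varepsilon$ general members of $|H|$. We obtain a projective variety $Z\subset F^\circ$ with
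$$
\dim Z\ge\delta^3-\varepsilon^2-\varepsilon\ge r .
$$

Let $J$ be the kernel of $d(\psi_1,\psi_2)$ on $T_M|_Z$. By Proposition \ref{p.dominant} it is the kernel of $d\psi_2$ on $T_F|_Z$. By the choice of $Z$, it has the vectors $\partial/\partial\zeta_l$ as a basis. Thus
$$
J=\bigoplus_lH^{\nu_l}|_Z .
$$
On the other hand, the fiber of $J$ at $\ell\in Z$ consists of the first order deformations of $\ell$ in $X$ which fix $x$ and $\varphi(\ell)$. These are the vector fields
$$
\eta=\sum_j\eta_j(z)\frac{\partial}{\partial y_j},\qquad\deg\eta_j\le w_j,\quad\eta_j(0)=0,
$$
along $\ell$ which are tangent to $X$. In particular, if $\eta\in J$ is divisible by $z^2$, then $\eta/z\in J$. For the field which corresponds to $\partial/\partial\zeta_l$, the coefficient of $z^m$ in $\eta_j$ is $\partial y_{j,m}/\partial\zeta_l$. It has degree $m-\nu_l$, so it is zero for $m<\nu_l$ and constant for $m=\nu_l$.

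Let $J_m=\bigoplus_{\nu_l\ge m}H^{\nu_l}|_Z$. We show by induction on $m$ that, at every point of $Z$, the fields in $J$ divisible by $z^m$ are exactly those of $J_m$. This is clear for $m=1$. Assume it for $m$. The coefficient of $z^m$ vanishes on $J_{m+1}$. On the summands with $\nu_l=m$, it is given by the constant matrix
$$
C_m=(\partial y_{j,m}/\partial\zeta_l)_{j,\ \nu_l=m}.
$$
A nonzero vector in the kernel of $C_m$ would give a subbundle $H^m\subset J$ of fields divisible by $z^{m+1}$. Dividing by $z$, we would get a subbundle $H^{m-1}\subset J_m$. This amounts to at most $r$ sections of positive powers of $H$ without common zero on $Z$, which contradicts $\dim Z\ge r$. So $C_m$ is injective, and the claim holds for $m+1$.

Since all the $C_m$ are injective, each $\zeta_l$ is a linear combination of the $y_{j,m}$ and the $v_a$, modulo decomposable elements.
\end{proof}

Restrict the universal family to $F^\circ$, and consider on $F^\circ$ the sheaves
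$$
\sP_j=\pi_*\mu^*(N\otimes L^{-j}),\qquad j\ge1 .
$$

\begin{corollary}\label{c.P1}
We have $\sP_1\simeq\bigoplus_{m\ge0}(H^m)^{\oplus n_{m+1}}$.
\end{corollary}

\begin{proof}
The lines of $\sM^\circ$ are free in $\sX$ and in $\sY$. So the normal bundle of $\sM^\circ$ in $\sM_\sY$ is $\pi_*(\mu^*\sN(-\Sigma))$, and its formation commutes with base change. By \eqref{e.L}, it restricts to $\sP_1\otimes H$ on $F^\circ$. As $\psi_1$ is smooth along $F$, its restriction to $\sF\cap\sM^\circ$ is the normal bundle of this scheme in a fiber of $\sM_\sY\to\BP(U^*)$.

By Lemma \ref{l.ci}, Proposition \ref{p.onto} and flatness, the kernel of \eqref{e.taylor} is generated by a homogeneous regular sequence. So this normal bundle is a sum of powers of $H$. The exponents can be read on the generic fiber, from \eqref{e.generic} and $\pi_*\mu^*L=\sO\oplus H$.
\end{proof}

\section{Equations of the central fiber}

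\subsection{Bundles and formal functions}

Let $\sL$ be an open subset of the variety of free lines contained in $X^\circ$. We call $\sL$ {\em admissible} if its members through a general point $x$ form a big open subset of $M$. We again write $\pi:\sU\to\sL$ and $\mu:\sU\to X$ for the universal family. The morphism $\mu$ is smooth with irreducible general fiber, so $\sL$ is irreducible and $X'=\mu(\sU)$ is open. By Lemma \ref{l.detect} (ii), $X\setminus X'$ has codimension at least three. Therefore
\begin{equation}\label{e.depth}
H^0(X',L^m)=R_m,\qquad H^1(X',L^m)=0\qquad\text{for all }m\in\Z .
\end{equation}

A morphism on $\sU$ which is constant on the general fibers of $\mu$ descends to $X'$. Indeed $\sU\times_{X'}\sU$ is smooth over $X'$, so the two pull-backs agree everywhere, and faithfully flat descent applies. The same holds over any open subset of $X'$. Since the general fibers have only constant functions, we get $\mu_*\sO_\sU=\sO_{X'}$.

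\begin{lemma}\label{l.bundles}
Let $\sL$ be admissible, and let $E$ be a vector bundle on $X'$.
\begin{itemize}
\item[(i)] If $E$ is trivial on all the lines of $\sL$, then $E$ is trivial.
\item[(ii)] Assume that $E$ is nef on all the lines of $\sL$, and that the restriction of $\pi_*\mu^*E$ to $F_1\cap\sL$ is globally generated for general $x$ and $F_1$. Then
$$H^1(X',\Sym^qE^*\otimes L^{-\nu})=0\qquad\text{for } q\ge0,\ \nu\ge2.$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\overline E$ be the reflexive extension of $E$ to $X$. Restricting to general lines and using $\Pic(X)=\Z L$, we see that $\overline E$ is slope semistable with $c_1=0$. Its pull-back to each surface $\pi^{-1}(\Gamma_i)$ of Lemma \ref{l.detect} (ii) is trivial on the fibers and on the marked section, hence trivial. So $c_2(\overline E)=0$ in $H^4(X,\Q)$. By Simpson's theorem (\cite{Si}, Theorem 2), a reflexive slope semistable sheaf with vanishing $c_1$ and $c_2$ is an iterated extension of stable bundles with vanishing Chern classes, and these are flat. As $X$ is simply connected and $H^1(X,\sO_X)=0$, the sheaf $\overline E$ is trivial.

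(ii) Let $W=\Sym^qE^*\otimes L^{-\nu}$. Since $\mu_*\sO_\sU=\sO_{X'}$ and $\pi_*\mu^*W=0$, the Leray spectral sequences give
$$
H^1(X',W)\subset H^1(\sU,\mu^*W)=H^0(\sL,R^1\pi_*\mu^*W).
$$
By \eqref{e.L} and duality, the restriction of the vector bundle $R^1\pi_*\mu^*W$ to $F_1\cap\sL$ is dual to
$$
H\otimes\pi_*\mu^*(\Sym^qE\otimes L^{\nu-2}).
$$
The second factor is a quotient of $\Sym^q(\pi_*\mu^*E)\otimes\Sym^{\nu-2}(\sO\oplus H)$, so it is globally generated. Hence our restriction embeds in a sum of copies of $H^{-1}$. It has no section, since $F_1\cap\sL$ is big in $F_1$. These subvarieties cover a dense subset of $\sL$, and the claim follows.
\end{proof}

The next lemma is a statement on formal functions of the type studied by Hironaka and Matsumura \cite{HiM}. We give a direct proof.

\begin{lemma}\label{l.formal}
Let $\sL$ be admissible and $m\ge0$. Every section $g$ of $\sO(m)$ on the formal completion of $Y$ along $X'$ comes from an element of $A_0[y]_m$.
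\end{lemma}

\begin{proof}
Take $\ell\in\sL$ and $x\in\ell$. Use the affine chart $\Hom(U_x,V_0/U_x)\times\C^s$ of $Y$, with coordinates $(\xi,y)$ centered at $x$. Then $g/x_0^m$ gives a power series $\hat g\in\C[[\xi,y]]$. Consider the curves
$$
\gamma(z)=\Big(\xi+z\,u\otimes v,\ \big(y_j+\sum_{a=1}^{w_j}y_{j,a}z^a\big)_j\Big).
$$
Those with $u\otimes v\ne0$ form a family of parametrized lines of $Y$, which contains $\ell$ at a parameter with $\xi=y=0$. Over each infinitesimal neighborhood of this parameter, $g$ pulls back to a section of $\sO_{\BP^1}(m)$. So for $i>m$, the coefficient of $z^i$ in $\hat g(\gamma(z))$ vanishes to all orders there. This coefficient belongs to $\C[u,v,(y_{j,a})][[\xi,y]]$, hence it is identically zero.

We may now specialize $u$, $v$ and the $y_{j,a}$ so that $\gamma$ is parallel to any given coordinate axis. This shows that $\hat g$ has degree at most $m$ in each variable, so it is a polynomial. It defines a rational section of $\sO(m)$ on $Y$, whose only possible pole is the prime divisor $x_0=0$. A general line of $Y$ meets this divisor transversally at a general point, and $\hat g$ has degree at most $m$ on it. So there is no pole, and we get an element of $H^0(Y,\sO(m))=A_0[y]_m$. It agrees with $g$ to all orders at $x$, hence along $X'$.
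\end{proof}

\subsection{The normal bundle}

The tangent bundle of $Y$ is nef on lines, so $N$ is nef on every line $\ell\subset X^\circ$. Let $N^j(\ell)\subset N|_\ell$ be the sum of the summands of degree at least $j$.

\begin{proposition}\label{p.normal}
For every $j\ge1$ there is an admissible family $\sL_j$, sweeping out an open subset $X_j'$, with the following properties.
\begin{itemize}
\item[(a)] For general $x$, $F_1$ and $F_2$, the family $\sL_j$ contains $F_1^\circ$ and $F_2^\circ$.
\item[(b)] For each $i\le j$, there is a subbundle $N^i\subset N|_{X_j'}$ of rank $n_i$ whose restriction to every $\ell\in\sL_j$ is $N^i(\ell)$.
\item[(c)] There are elements $g_l\in I_0$ of degree $e_l$, one for each $l$ with $e_l<j$, whose differentials give an isomorphism $\bigoplus_{e_l<j}L^{-e_l}\simeq(N/N^j)^*$ on $X_j'$.
\item[(d)] On $F_1^\circ$ and $F_2^\circ$ we have $\sP_{j+1}\simeq\bigoplus_{m\ge0}(H^m)^{\oplus n_{m+j+1}}$.
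\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $j$. The statement also holds for $j=0$, with $\sL_0$ the variety of all free lines in $X^\circ$, by Lemma \ref{l.ci}, Lemma \ref{l.detect} (i) and Corollary \ref{c.P1}. Assume it for $j-1$.

\smallskip
{\em Step 1: construction of $N^j$.} By (b), $h^1(\ell,N\otimes L^{-j})$ is constant on $\sL_{j-1}$. So on $F^\circ=F_1^\circ$ or $F_2^\circ$, the fiber of $\sP_j$ at $\ell$ is $H^0(\ell,N\otimes L^{-j})$. Evaluation at $x$ gives, by \eqref{e.L}, an exact sequence
\begin{equation}\label{e.eval}
0\to\sP_{j+1}\otimes H\to\sP_j\xrightarrow{\ {\rm ev}\ }N_x\otimes\sO_{F^\circ},
\end{equation}
and the image of ${\rm ev}$ at $\ell$ is $N^j(\ell)_x$. By (d), $\sP_j$ is the sum of $\sO^{\oplus n_j}$ and of positive powers of $H$. Since $F^\circ$ is big in $F$, the map ${\rm ev}$ is constant on the first summand and zero on the others. Hence $N^j(\ell)_x$ does not depend on $\ell\in F^\circ$, and its dimension is at most $n_j$. By Lemma \ref{l.detect} (i), it does not depend on the general line $\ell$ through $x$.

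Let $\sL_j\subset\sL_{j-1}$ be the open subset where the rank of $N^j(\ell)$ takes its generic value. It satisfies (a), so it is admissible. The $N^j(\ell)$ form a subbundle of $\mu^*N$ which is constant on the general fibers of $\mu$. It descends to a subbundle $N^j\subset N|_{X_j'}$, with $\rk N^j\le n_j$. By Lemma \ref{l.bundles} (i),
\begin{equation}\label{e.graded}
N^{j-1}/N^j\ \text{ is a sum of copies of }L^{j-1}.
\end{equation}

\smallskip
{\em Step 2: the case $j=1$.} If $N^1\ne N$, then \eqref{e.graded} gives a nonzero map $T_Y|_{X_1'}\to\sO$. It vanishes on the vertical subbundle $\bigoplus_j L^{w_j}$, so it factors through $\varphi^*T_G$. The bundle $T_G$ is generated by $\mathfrak{gl}(V_0)$, and the functions on $X_1'$ are constant. We thus obtain a nonzero element of $\mathfrak{gl}(V_0)^*\simeq{\rm End}(V_0)$ which lies in the cotangent space $\Hom(V_0/U_x,U_x)$ for all $x\in X_1'$. Its image lies in all the $U_x$, contrary to Lemma \ref{l.lattice}. So $N^1=N$, and (b) and (c) hold.

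\smallskip
{\em Step 3: the case $j\ge2$.} By the induction hypothesis (c), \eqref{e.graded} and \eqref{e.depth}, we have on $X_j'$
$$
(N/N^j)^*\simeq\bigoplus_{e_l<j-1}L^{-e_l}\oplus(L^{1-j})^{\oplus b},\qquad b=n_{j-1}-\rk N^j .
$$
Each of the last $b$ summands is a section $\alpha$ of $N^*\otimes L^{j-1}$. Equivalently, it is a section of $\sO(j-1)$ on the first infinitesimal neighborhood of $X_j'$ in $Y$, which vanishes on $X_j'$. The obstructions to extending it to the formal completion lie in the groups
$$
H^1(X_j',\Sym^rN^*\otimes L^{j-1}),\qquad r\ge2 .
$$

These groups vanish. Indeed, the bundle has a filtration with quotients
$$
\Sym^{r-q}(N/N^j)^*\otimes\Sym^q(N^j)^*\otimes L^{j-1},\qquad0\le q\le r .
$$
For $q=0$ we apply \eqref{e.depth}. For $q\ge1$, put $E=N^j\otimes L^{-j}$. The quotient is then a sum of bundles $\Sym^qE^*\otimes L^{-\nu}$, with
$$
\nu\ge(r-q)+qj-(j-1)\ge r\ge2 .
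$$
The bundle $E$ is nef on the lines of $\sL_j$, and $\pi_*\mu^*E$ restricts on $F_1^\circ$ to the globally generated bundle $\sP_j$. So Lemma \ref{l.bundles} (ii) applies.

By Lemma \ref{l.formal}, $\alpha$ is therefore the differential of an element of $I_0$ of degree $j-1$. Together with the previous $g_l$, we now have $n_0-\rk N^j$ elements of $I_0$, of degrees less than $j$, with independent differentials. Lift them to $I$. Their differentials remain independent at a general point of $\sX_K$. For degree reasons they take values in the summand $\bigoplus_{e_l<j}L^{-e_l}$ of $\sN_K^*$, which has rank $n_0-n_j$. Hence $\rk N^j\ge n_j$. So equality holds and $b=n_{j-1}-n_j$, which proves (b) and (c).

\smallskip
{\em Step 4: proof of {\rm (d)}.} Since $\rk N^j=n_j$, the map ${\rm ev}$ in \eqref{e.eval} is injective on $\sO^{\oplus n_j}$. Its kernel $\sP_{j+1}\otimes H$ is thus $\bigoplus_{m\ge1}(H^m)^{\oplus n_{m+j}}$.
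\end{proof}

\subsection{End of the classification}

\begin{proof}[Proof of Theorem \ref{t.main}]
Assume (i), and apply Proposition \ref{p.normal} with $j>\max_le_l$. We get $g_1,\dots,g_{c+s}\in I_0$, of degrees $e_1,\dots,e_{c+s}$, whose differentials identify $N^*$ with $\bigoplus_lL^{-e_l}$ on $X'=X_j'$.

These elements generate $I_0$. Indeed, let $g\in I_0$ be homogeneous of degree $m$, and vanish to order $r\ge1$ along $X'$. Its leading term is a section of $\Sym^rN^*\otimes L^m$. By \eqref{e.depth} it is a form of degree $r$ in the $dg_l$, with coefficients in $R$. Lifting the coefficients to $A_0[y]$, we find an element of $(g_1,\dots,g_{c+s})$ whose difference with $g$ vanishes to order at least $r+1$. The process terminates, because the orders of the nonzero elements of the finite-dimensional space $A_0[y]_m$ are bounded. So
$$
R=A_0[y]/(g_1,\dots,g_{c+s}),
$$
and $X$ is a complete intersection in $C(w_1,\dots,w_s)$.

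The variety $\Spec R$ is smooth of dimension $k(n-k)+1-c$ away from the origin. At a point where all the Pl\"ucker coordinates vanish, its Zariski tangent space has dimension at least
$$
\binom nk+s-(c+s)>k(n-k)+1-c .
$$
Hence $X$ does not meet the vertex, which proves (ii).

If $s\ge1$, let $y_j$ have maximal weight. The corresponding coordinate point of the vertex is not in $X$, so some $g_l$ contains a pure power $y_j^a$. Since the generators are minimal, $a\ge2$. Then $e_l=aw_j$ exceeds all the weights, so it is one of the $d_i$. This gives the bound on the weights.

Conversely, assume (ii), and let $g_{c+j}$ be the equation of degree $w_j$. Replace it by $g_{c+j}+\lambda y_j$, for each $j$. For $\lambda$ near $0$ this defines a smooth projective family. For general $\lambda$, the last $s$ equations can be solved for the $y_j$, by increasing weights. The fiber is then a complete intersection of multidegree $(d_1,\dots,d_c)$ in $\Gr(k,n)$.
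\end{proof}

\begin{proof}[Proof of Corollary \ref{c.hyper}]
We may assume $s\ge1$. Renumber the generators and the equations above so that $\deg g_j=w_j$, with $w_1\le\dots\le w_s<w_{s+1}=d$. By minimality, $g_j$ involves only those $y_i$ with $w_i<w_j$. In particular $g_1\in A_0$. As $X$ misses the vertex, the restrictions of $g_2,\dots,g_{s+1}$ to the vertex form a regular sequence in $\C[y_1,\dots,y_s]$. The first $j$ of them must involve at least $j$ variables, so $w_j<w_{j+1}$. They are then a system of parameters of $\C[y_1,\dots,y_j]$, and only the last one involves $y_j$. So $g_{j+1}$ is monic in $y_j$ up to a scalar, and $w_j$ divides $w_{j+1}$.

Let $Z_j\subset C(w_1,\dots,w_{j-1})$ be defined by $g_1,\dots,g_j$. The maps $Z_{j+1}\to Z_j$ are finite, flat and surjective. Since $X=Z_{s+1}$ is smooth, so are all the $Z_j$.
\end{proof}

\begin{remark}
The sections of Grassmannians of rank $k\ge3$ in the list of \cite{BFM} are the general hyperplane sections of $\Gr(3,n)$, for $n=6,7,8$. In these cases ${\rm GL}_n$ has an open orbit in $\wedge^3\C^n$ whose complement is an irreducible hypersurface \cite{SK}. The dual variety of $\Gr(3,n)$ is a hypersurface \cite{KM}, so all the smooth hyperplane sections are isomorphic. By Corollary \ref{c.linear} they are rigid. For $n=6$ this was proved in \cite{CFL}.
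\end{remark}

\end{document}
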